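\documentclass[reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\def\eps{\varepsilon}
\def\E{\mathbb{E}}
\def\one{\mathbf{1}}
\def\cQ{{\cal Q}}
\def\cP{{\cal P}}

\begin{document}
\title{A polynomial gain in the Szab\'o--Tardos problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A pair of points in general position in $\mathbb{R}^{d+1}$ has one of $2^d$ types, given by the signs of the coordinates of their difference. Szab\'o and Tardos asked for the largest $m=m(n,d)$ such that among any $n$ points there are $m$ whose pairs omit some type. The Erd\H{o}s--Szekeres lemma gives $m(n,d)\ge\sqrt n$, and for $d=2$ this has been improved only by a factor of the form $\exp(c\log^*n)$.

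We prove that $m(n,2)\ge n^{1/2+\eps}$ for an absolute constant $\eps>0$. The proof turns the point set into a linear hypergraph with no fan, and then passes to smaller and smaller boxes, in a way that resembles the iteration used by Gy\'arf\'as and S\'ark\"ozy for linear triple systems. We also prove that $m(n,d)\ge n^{1-O(\log d/\sqrt d)}$, so the exponent tends to $1$ with the dimension.
\end{abstract}

\section{Introduction}

\subsection{Erd\H{o}s--Szekeres-type problems}

Call a finite set $P\subset\mathbb{R}^{d+1}$ {\em generic} if no two of its points agree in any coordinate. The {\em type} of a pair $p,q\in P$ is the sign vector of $q-p$, taken up to negation. A subset of $P$ is {\em free} if at least one of the $2^d$ types does not occur among its pairs. Let $m(n,d)$ be the largest integer $m$ such that every generic set of $n$ points has a free subset of size $m$. This function was introduced by Szab\'o and Tardos \cite{ST}. They worked with sequences of vectors in $\mathbb{R}^d$; the position in the sequence is our extra coordinate, and ties can be removed by a perturbation.

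For $d=1$ the free sets are the monotone subsequences, and the Erd\H{o}s--Szekeres lemma \cite{ES} gives $m(n,1)=\lceil\sqrt n\,\rceil$. A set with a free projection is free, so $m(n,d)$ is nondecreasing in $d$, and $m(n,d)\ge\sqrt n$ always. In the other direction, the following is known.

\begin{theorem}[\cite{ST}]
$m(n,2)=O(n^{5/8})$.
\end{theorem}

The lower bound has been hard to move. Tidor, Wang and Yang \cite{TWY} connected it with a Ramsey-type question of Loh \cite{Loh} on color-avoiding paths. For Loh's question, Gowers and Long \cite{GL} obtained a polynomial improvement of the trivial bound. For $m(n,2)$ the best result so far is the very recent one of \cite{New}, which gains a factor of the form $\exp(c\log^*n)$. That paper ends with the following question.

\begin{problem}[\cite{New}]\label{prob}
Is $m(n,2)=\Omega(n^{1/2+\eps})$ for some absolute constant $\eps>0$?
\end{problem}

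Our main result answers it.

\begin{theorem}\label{main}
There is an absolute constant $\eps>0$ such that $m(n,d)\ge n^{1/2+\eps}$ for all $n\ge1$ and $d\ge2$.
\end{theorem}

Our $\eps$ is effective but extremely small, and the true exponent of $m(n,2)$ remains open. In high dimension a simpler argument gives much more. Write $h$ for the binary entropy function.

\begin{theorem}\label{high}
For $d\ge3$ and $n\ge 1$ we have $m(n,d)\ge n^{1-\beta_d}$, where
$$\beta_d=\frac{h\big((d+1)^{-1/2}\big)}{h(1/3)}=O\Big(\frac{\log d}{\sqrt d}\Big).$$
\end{theorem}

We know of no earlier lower bound with exponent above $1/2$ for any $d$. For color-avoiding {\em paths}, exponents tending to $1$ with the number of colors are known; see Fox, Sudakov and Wigderson \cite{FSW} and the theorem of Sawin and Tao quoted there. A path restricts only consecutive pairs, while a free set restricts all of them.

\subsection{Linear systems of chains}

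Let $d=2$. A pair has {\em type $0$} if the three coordinates of its difference have the same sign. It has {\em type $j$}, for $j\in[3]=\{1,2,3\}$, if the sign in coordinate $j$ differs from the other two. An {\em $i$-chain} is a set all of whose pairs have type $i$. The pairs of a given type are the comparable pairs of a partial order. So if $P$ has no free subset with more than $m$ points, then by Dilworth's theorem \cite{Di} it can be partitioned into at most $m$ $i$-chains, for each $i$.

Two chains of different types have at most one common point. Taking the chains as vertices and the points as edges, we get a linear $4$-uniform hypergraph, and linearity alone gives $|P|\le m^2$. This hypergraph also misses the {\em fan}, the $4$-uniform version of the configuration called the sail in \cite{GS}.

\begin{proposition}\label{fan}
Let $\gamma$ be a $0$-chain and let $p\notin\gamma$. For $j\in[3]$ let $C_j$ be a $j$-chain through $p$. Then at least one of $C_1,C_2,C_3$ is disjoint from $\gamma$.
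\end{proposition}

Used once, Proposition \ref{fan} improves $|P|\le m^2$ by a constant factor. One should not expect more from a single use, since sail-free linear triple systems can have quadratically many triples \cite{FG}.

To use it many times we iterate, in a way that resembles the scheme of Gy\'arf\'as and S\'ark\"ozy \cite{GS}. They find a box in which one matching, or one color, is missing, restrict to that box, and repeat. For us the colors are the types $1,2,3$. By Proposition \ref{fan}, for each $p$ and $\gamma$ one color is missing between them, and after a restriction to small boxes a positive share of the possible connections in that color disappears. In \cite{GS} the boxes come from the Regularity Lemma and the number of rounds is bounded. Here they come from coordinate hyperplanes, so we need neither the Regularity Lemma nor the theorems of \cite{GS}, and we can afford about $\log n$ rounds. Turning a constant gain into a power by an induction over boxes is also the method of Gowers and Long \cite{GL}.

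The main difficulty is that chains of different types may have very different shapes, so that no grid suits all of them. We deal with this by a potential function. It decreases when the fan argument applies, and also in the two degenerate situations where it does not.

Section \ref{tools} defines the potential and collects its basic properties. Theorem \ref{main} is proved in Section \ref{mainproof}. The short proofs of Theorem \ref{high} and Proposition \ref{fan} are in Section \ref{short}.

\section{Tools}\label{tools}

In this section and the next, $P\subset\mathbb{R}^3$ is generic, and for each $i\in\{0,1,2,3\}$ a partition of $P$ into $i$-chains is fixed. The word {\em chain} will mean a class of one of these partitions, intersected with the subset under discussion. The $0$-chains are called {\em strands}. The letter $j$ always denotes an element of $[3]$.

For a nonempty $A\subset P$, let $\mu$ be the uniform measure on $A$, and let $\E$ denote the average over $p\in A$. Let $C_i(p)\subset A$ be the $i$-chain through $p$, and let $k(A)$ be the number of strands meeting $A$. The {\em $c$-range} of a set is the smallest closed interval containing the $c$-th coordinates of its points.

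\begin{definition}
Let $j\in S\subset[3]$ and $|S|\le2$. A strand $\gamma$ and a $j$-chain $C$ are {\em $S$-linked in $A$} if both meet $A$ and, for every $c\in S$, the $c$-ranges of $\gamma\cap A$ and $C\cap A$ intersect. The number of strands $S$-linked to $C$ in $A$ is denoted by $\deg_S^A(C)$.
\end{definition}

The points of $C\cap A$ lie on different strands, so $|C\cap A|\le\deg_S^A(C)\le k(A)$. Put
$$e_{j,S}(A)=\E\log\frac{\deg_S^A(C_j(p))}{|C_j(p)|}\ge0.$$
The two parts of our potential are
\begin{align*}
K(A)&=\sum_{j}\sum_{c\ne j}e_{j,\{j,c\}}(A),\\
F(A)&=\log k(A)+4\log|A|-3\sum_j\E\log|C_j(p)|+7\sum_j e_{j,\{j\}}(A).
\end{align*}

A partition of $A$ is {\em admissible} if it arises by repeating the following two operations. We may cut a part in two by a plane perpendicular to a coordinate axis. We may also split a part into subsets so that the points of each strand in that part stay together.

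\begin{lemma}\label{link}
Let $\cQ$ be an admissible partition of $A$, let $\gamma$ be a strand, $C$ a $j$-chain and $c\ne j$. Then $\gamma$ and $C$ are $\{j,c\}$-linked in at most one part of $\cQ$. The same is true for $\{j\}$-linking if no plane perpendicular to axis $j$ was used.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{link}:}
A pair linked in a set is linked in every larger set, so it is enough to consider one operation. For the second operation there is nothing to prove.

Suppose that a plane perpendicular to axis $a$ cuts $\gamma$ and $C$ into nonempty lower pieces $\gamma^-,C^-$ and upper pieces $\gamma^+,C^+$. Let $b=j$ if $a\ne j$, and $b=c$ if $a=j$. In coordinate $b$, the piece $\gamma^-$ is below $\gamma^+$, while $C^-$ is above $C^+$. If the $b$-ranges met on both sides of the plane, then in this coordinate
$$\max\gamma^-\ge\min C^->\max C^+\ge\min\gamma^+,$$
a contradiction. \qed

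\medskip
Let $\cQ$ be a partition of $A$, and write $Q=Q(p)$ for the part containing $p$. For a set function $\Psi$ put $\Delta\Psi=\E\,\Psi(Q)-\Psi(A)$. We use the following functions of $p$:
$$H=\log\frac{|A|}{|Q|},\qquad \kappa=\log\frac{k(A)}{k(Q)},\qquad h_j=\log\frac{|C_j(p)|}{|C_j(p)\cap Q|},$$
$$g_{j,S}=h_j-\log\frac{\deg_S^A(C_j(p))}{\deg_S^Q(C_j(p))},\qquad g_j=g_{j,\{j\}}.$$
Thus $H,\kappa,h_j\ge0$, $g_{j,S}\le h_j$ and $\Delta e_{j,S}=\E g_{j,S}$. Moreover
\begin{equation}\label{delta}
\Delta F=\E\delta,\qquad\text{where}\quad \delta=-\kappa-4H+3\sum_jh_j+7\sum_jg_j .
\end{equation}
Now $\E H$ is the entropy of $Q$, and $\E h_j$ is its conditional entropy given $C_j(p)$. Hence $\E h_j\le\E H\le\log|\cQ|$, and (\ref{delta}) gives
\begin{equation}\label{crude}
\Delta F\le-\E\kappa+26\log|\cQ|.
\end{equation}
For each $j$-chain $C\subset A$ we have
\begin{equation}\label{jensen}
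\frac1{|C|}\sum_{p\in C}e^{g_{j,S}(p)}=\frac{\sum_{Q\in\cQ}\deg_S^Q(C)}{\deg_S^A(C)}.
\end{equation}
If $\cQ$ is admissible and $|S|=2$, the right side is at most $1$ by Lemma \ref{link}. By Jensen's inequality, every chain then contributes a nonpositive amount to $\Delta K$. In particular, $\Delta K\le0$ for admissible partitions.

Summing first over $p\in C\cap Q$ shows that for every $G\subset A$ and every $\varphi:\cQ\to[0,\infty)$,
\begin{equation}\label{moment}
\E\big[\one_G\,e^{h_j}\varphi(Q)\big]\le\sum_C\mu(C)\sum_{Q:\ C\cap Q\cap G\ne\emptyset}\varphi(Q),
\end{equation}
where $C$ runs over the $j$-chains.

Next we define grids. Let $N=|A|$, and replace each coordinate by its rank, so that $A\subset[N]^3$. This does not affect anything defined above. For $L\le N$, the {\em $c$-slabs} of the {\em $L$-grid} are the level sets of $\lceil Lx_c/N\rceil$ in $[N]^3$. A {\em cell} is an intersection of three slabs, one for each coordinate. A {\em $j$-column} is an intersection of two slabs, one for each coordinate other than $j$. Our values of $L$ will be powers of $2$, so the grids are nested.

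Each slab has measure at most $2/L$. A chain meets at most $3L$ cells and at most $2L$ $j$-columns. In the projection along axis $j$, strands and $j$-chains are increasing, and chains of the other two types are decreasing.

\begin{lemma}\label{slab}
Let $C$ be a $j$-chain and $C'$ a $j'$-chain, where $j'\in[3]\setminus\{j\}$. The $j$-columns that meet both $C$ and $C'$ lie in a single slab.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{slab}:}
View the $j$-columns as the entries of an $L\times L$ array. Any two common ones are in both weakly increasing and weakly decreasing position, so they agree in one index. If any two entries of a set agree in one index, then all of them lie on one line of the array. \qed

\medskip
Finally, we fix a notation for errors. Given $L\ge2$, functions $U,V$ on $A$ and a set $G\subset A$, we write {\em $U\lesssim V$ on $G$} if
$$\E\big[\one_G\max(U-V,0)\big]=O(\log L),$$
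with an absolute implied constant. Such relations can be added and chained a bounded number of times. Since $\max(x,0)\le\log(1+e^x)$, Jensen's inequality shows that
\begin{equation}\label{approx}
\E\big[\one_G\,e^{U-V}\big]\le L^{O(1)}\quad\text{implies}\quad U\lesssim V\text{ on }G.
\end{equation}
We will often use (\ref{approx}) without comment.

\section{Proof of Theorem \ref{main}}\label{mainproof}

The theorem follows from the next lemma, which describes one round of the iteration.

\begin{lemma}\label{round}
There are absolute constants $R,M_0,N_0\ge2$ such that, with $\Psi=F+RK$, every $A\subset P$ with $|A|\ge N_0$ has a partition into at most $M_0$ parts for which $\Delta\Psi\le-1$.
\end{lemma}

\noindent{\bf Proof of Theorem \ref{main} from Lemma \ref{round}:}
It suffices to treat $d=2$. Put $\eps_0=1/\log M_0$ and $c_0=(9+\eps_0)\log N_0$. We show by induction on $|A|$ that
\begin{equation}\label{lower}
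\Psi(A)\ge\eps_0\log|A|-c_0.
\end{equation}
If $|A|<N_0$, this holds because $\Psi(A)\ge-9\log|A|$. Otherwise take the partition given by Lemma \ref{round}. Its parts are proper subsets, since $\Delta\Psi\neq0$. Hence
$$\Psi(A)\ge1+\E\Psi(Q)\ge1+\eps_0(\log|A|-\E H)-c_0\ge\eps_0\log|A|-c_0 .$$

Now let $|P|=n$, and let $m$ be the size of the largest free subset of $P$. By Dilworth's theorem we may choose each of the four partitions to have at most $m$ chains. Then $k(P)\le m$, and by convexity $\E\log|C_j(p)|\ge\log(n/m)$. With $t=\log(m^2/n)$ we get $e_{j,S}(P)\le t$ and $F(P)\le5t+21t$. So (\ref{lower}) gives
\begin{equation}\label{withconst}
(26+6R)\log(m^2/n)\ge\eps_0\log n-c_0.
\end{equation}

To remove $c_0$, consider the $r$-tuples of points of $P$, and define their $c$-th coordinate by the lexicographic order of the $c$-th coordinates of the entries. The type of a pair of tuples is the type of their first differing entries. So products of $i$-chains are $i$-chains, and (\ref{withconst}) holds with $n^r,m^r$ in place of $n,m$. Letting $r\to\infty$ proves the theorem with $\eps=\eps_0/(52+12R)$. \qed

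\medskip
\noindent{\bf Proof of Lemma \ref{round}:}
Let $T$ be a large absolute integer. It is chosen to exceed a fixed multiple of the constants in the $O(\log L)$ terms below, none of which depends on $T$. The {\em scale sequence} starting at $L_0$ is
$$L_0,\ L_0^T,\ L_0^{T^2},\ \dots,\ L_0^{T^{2400}}.$$
The first scale sequence starts at $2$; let $L_*$ be its last term. Put
$$M=\exp\big(10+260\log(8L_*^3)\big),\qquad\eta=\frac1{6M}.$$
The second scale sequence starts at the least power of $2$ that is at least $\max(L_*,1/\eta)$; let $L^*$ be its last term. Put
$$N_0=L^*,\qquad M_0=8(L^*)^6,\qquad R=120M(1+78\log L^*).$$

Suppose that $|A|\ge N_0$ and that the lemma fails for $A$. Write $k=k(A)$. Since $\Delta K\le0$ for admissible partitions,
\begin{equation}\label{stuck}
\Delta F>-1\quad\text{for every admissible partition with at most $M_0$ parts.}
\end{equation}
We use (\ref{stuck}) to exclude two degenerate situations: that most strands are short in two coordinates (Claim \ref{c1}), and that many strands run together in a projection (Claim \ref{c2}). After that the fan argument will make $K$ drop.

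\medskip
\noindent{\bf Step 1: short strands.}
The lowest and the highest point of a chain in coordinate $c$ are its two {\em $c$-ends}. For a point $p$ and a grid, consider the statements
$$\text{``$p$ is in the same $c$-slab as the lower (upper) $c$-end of $C_i(p)$''},$$
for $c\in[3]$ and $i\in\{0,c\}$. There are $12$ of them, and under refinement of the grid each can only change from true to false. Hence the first scale sequence has consecutive terms $L$ and $L'=L^T$ such that the set $X$ of points at which some statement changes between the $L$-grid and the $L'$-grid has
$$\mu(X)\le12/2400=1/200.$$
Call these two grids {\em coarse} and {\em fine}, and put $\ell=\log L'=T\log L$.

A chain through $p$ {\em spans $c$ at $p$} if neither of its $c$-ends lies in the coarse $c$-slab of $p$. Let $S(p)$ be the set of coordinates that the strand of $p$ does not span at $p$. This set depends only on the strand and on the coarse cell. Partition $A$ according to the coarse cell and the value of $S(p)$. The resulting partition $\cP$ is admissible and has at most $8L^3$ parts. Write $B=B(p)$ for the part containing $p$, and let
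$$U=\{p\in A:|S(p)|\ge2\}.$$

\begin{claim}\label{c1}
$\mu(U)<1/2$.
\end{claim}

\noindent{\bf Proof of Claim \ref{c1}:}
We refine the parts $B\subset U$. Let $S$ be the value of $S(p)$ on $B$. Give each strand meeting $B$ a label that consists of one fine $c$-slab for each $c\in S$. If the lower $c$-end of the strand lies in the coarse $c$-slab of $B$, take the fine slab of that end. Otherwise take the fine slab of the upper $c$-end. Split $B$ according to the labels, and leave the parts outside $U$ unchanged.

This gives an admissible partition $\cQ$ with at most $8L^3L'^3$ parts. By the definition of $X$:
\begin{equation}\label{label}
\text{if $p\in U\setminus X$, then the slabs in the label of its strand contain $p$.}
\end{equation}

We estimate the function $\delta$ of (\ref{delta}). A strand meets at most one part of $\cQ$ in each coarse cell, so at most $3L$ parts in all. By (\ref{jensen}), $\E e^{g_j}\le3L$. Also, the parts of $\cQ$ inside a given $B$ partition its strands, so $\E[e^Hk(Q)/k(B)]=|\cP|$. Therefore, on all of $A$,
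\begin{equation}\label{all}
g_j\lesssim0,\qquad H\lesssim\log\frac{k(B)}{k(Q)}\le\kappa .
\end{equation}
By (\ref{moment}) with $\varphi=1$, we have $h_j\lesssim0$ on $A\setminus U$ and $h_j\lesssim3\ell$ on $A$. So
\begin{equation}\label{rest}
\delta\lesssim0\ \text{ on }A\setminus U,\qquad\delta\lesssim27\ell\ \text{ on }X.
\end{equation}

Divide $U\setminus X$ into seven classes according to $S(p)$ and a {\em special index}, defined as follows. If $|S(p)|=2$, the special index is the coordinate outside $S(p)$. If $S(p)=[3]$, it is the least $j$ such that $C_j(p)$ spans $j$ at $p$, provided that such a $j$ exists. The seventh class consists of the points with no special index.

Fix one class $G$. For a part $Q$ meeting $G$, let $\nu(Q)=\mu(Q\cap G)$, and let $x_j(Q)$ be the sum of $\mu(C)$ over the $j$-chains $C$ meeting $Q\cap G$. On $G$ define
$$H^*=-\log\nu(Q),\qquad I_j=-\log x_j(Q).$$
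For every $j$ we have, on $G$,
\begin{equation}\label{three}
H^*\lesssim H,\qquad h_j\lesssim H^*-I_j,\qquad H^*\lesssim\ell+I_j .
\end{equation}
The first relation holds because $\E[\one_Ge^{H^*-H}]\le\sum_Q\mu(Q)=1$. The second follows from (\ref{moment}) with $\varphi=\nu/x_j$, for which the right side of (\ref{moment}) is $\sum_Q\nu(Q)\le1$. For the third, note that by (\ref{label}) the points of $G$ in one fine cell belong to one part. Thus a chain meets at most $3L'$ of the sets $Q\cap G$, and
$$\E[\one_Ge^{H^*-I_j}]=\sum_Qx_j(Q)\le3L'.$$
From (\ref{delta}), (\ref{all}) and (\ref{three}) we obtain
\begin{equation}\label{dG}
\delta\lesssim4H^*-3\sum_jI_j+7\sum_jg_j\quad\text{on }G.
\end{equation}

\noindent{\bf Case 1:} $G$ has a special index $j$.

For $p\in G$, every strand meeting $B(p)$ is $\{j\}$-linked to $C_j(p)$ in $A$. Indeed, if $j\notin S(p)$, then the $j$-range of such a strand covers the whole coarse $j$-slab of $p$. If $j\in S(p)$, then the $j$-range of $C_j(p)$ covers this slab, and the strand has a point in it. So $\deg^A_{\{j\}}(C_j(p))\ge k(B)$, while $\deg^Q_{\{j\}}(C_j(p))\le k(Q)$. By (\ref{all}) and (\ref{three}),
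$$g_j\le h_j-\log\frac{k(B)}{k(Q)}\lesssim h_j-H\lesssim-I_j\quad\text{on }G.$$

The two coordinates other than $j$ belong to $S(p)$. So by (\ref{label}) each set $Q\cap G$ lies in one fine $j$-column. For $j'\ne j$, Lemma \ref{slab} gives
$$\E[\one_G\,x_j(Q)x_{j'}(Q)]=\sum_{C,C'}\mu(C)\mu(C')\sum_{Q:\ Q\cap G\text{ meets both}}\nu(Q)\le\frac2{L'},$$
where $C$ and $C'$ run over the $j$-chains and the $j'$-chains. Hence $\ell-I_j\lesssim I_{j'}$ on $G$. Substituting into (\ref{dG}),
$$\delta\lesssim4(\ell+I_j)-3I_j-6(\ell-I_j)-7I_j=-2\ell\quad\text{on }G.$$

\noindent{\bf Case 2:} $G$ has no special index.

Fix any $j$. Since $G$ misses $X$, the points of $G$ on a $j$-chain lie in the two fine $j$-slabs of its $j$-ends. By (\ref{label}), each set $Q\cap G$ lies in one fine $j$-slab. Therefore
$$\E[\one_G\,x_j(Q)]=\sum_C\mu(C)\sum_{Q:\ Q\cap G\text{ meets }C}\nu(Q)\le\frac4{L'},$$
and $\ell\lesssim I_j$ on $G$. Averaging the last relation of (\ref{three}) over $j$ and using (\ref{dG}),
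$$\delta\lesssim4\ell+\Big(\frac43-3\Big)\sum_jI_j\lesssim-\ell\quad\text{on }G.$$

\smallskip
The two cases and (\ref{rest}) give
$$\Delta F\le-\ell\big(\mu(U)-28\mu(X)\big)+O(\log L).$$
If $\mu(U)\ge1/2$, this is at most $-0.36\,T\log L+O(\log L)\le-1$, contrary to (\ref{stuck}). \qed

\medskip
We also apply (\ref{stuck}) and (\ref{crude}) to $\cP$ itself. They give $\E\log(k/k(B))<1+26\log(8L_*^3)$, and so by Markov's inequality
\begin{equation}\label{bigB}
\mu\{p:k(B(p))<k/M\}\le1/10 .
\end{equation}

\noindent{\bf Step 2: strands running together.}
For each strand fix a lattice path from $(1,1,1)$ to $(N,N,N)$ that passes through all its points and increases one coordinate by $1$ in each step. Call a $j$-column of a grid {\em heavy} if at least $\eta k$ of these $k$ paths meet it.

\begin{claim}\label{c2}
For each $j$, the heavy $j$-columns of the $L^*$-grid have total measure at most $1/10$.
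\end{claim}

\noindent{\bf Proof of Claim \ref{c2}:}
Suppose that this fails for $j$. Within this proof $L$ and $L'=L^T$ denote consecutive terms of the second scale sequence, and $\ell=\log L'$. Let $Y$ and $Y'$ be the sets of points of $A$ in heavy $j$-columns of the $L$-grid and of the $L'$-grid. The union of the heavy columns shrinks when the grid is refined. So we can choose $L$ with
$$Y'\subset Y,\qquad\mu(Y')>1/10,\qquad\mu(Y\setminus Y')\le1/2400.$$
Recall that $1/\eta\le L$.

Cut $A$ into the $j$-columns of the $L$-grid, and cut the heavy ones further into the $j$-columns of the $L'$-grid. This partition $\cQ$ is admissible and uses no plane perpendicular to axis $j$. So $g_j\lesssim0$, by Lemma \ref{link} and (\ref{jensen}). With $\{a,b\}=[3]\setminus\{j\}$, (\ref{delta}) gives
$$\delta\lesssim-4H+3h_j+10h_a+10h_b .$$
By (\ref{moment}), each of $h_1,h_2,h_3$ is $\lesssim\ell$ on $A$ and $\lesssim0$ on $A\setminus Y$. Hence $\delta\lesssim0$ on $A\setminus Y$ and $\delta\lesssim23\ell$ on $Y\setminus Y'$.

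On $Y'$ the parts are heavy columns of the $L'$-grid, so $H\ge\ell-\log2$. Each path meets at most $2L'$ columns, so there are at most $2L'/\eta$ heavy ones. Thus $\E[\one_{Y'}e^H]\le2L'/\eta$, and $H\lesssim\ell$ on $Y'$.

Let $C$ be a chain of type $a$ or $b$. Among the heavy columns of the $L'$-grid met by $C$, take a maximal family in which no two share a slab. Its members are in strictly decreasing position, so no path meets two of them, and there are at most $1/\eta$. By maximality, all the heavy columns met by $C$ are covered by $2/\eta$ slabs, of total measure at most $4/(\eta L')$. Now (\ref{moment}) with $\varphi=\mu$ gives
$$h_a,\,h_b\lesssim H-\ell\lesssim0\quad\text{on }Y'.$$
Therefore $\delta\lesssim-4\ell+3\ell=-\ell$ on $Y'$. Altogether
$$\Delta F\le\Big(-\frac1{10}+\frac{23}{2400}\Big)T\log L+O(\log L)\le-1,$$
contrary to (\ref{stuck}). \qed

\medskip
\noindent{\bf Step 3: the missing color.}
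Let $\cQ$ now be the partition of $A$ into the cells of the $L^*$-grid. This grid refines the coarse grid of Step 1. Call $p$ {\em good} if $p\notin U$, $k(B(p))\ge k/M$, and none of the three columns of the $L^*$-grid through $p$ is heavy. By Claims \ref{c1} and \ref{c2} and by (\ref{bigB}), the good points have measure at least $1/10$.

Fix a good point $p$. At least $k/M-3\eta k=k/(2M)$ strands meet $B(p)$ and have paths avoiding all three columns through $p$.

\begin{claim}\label{c3}
For each such strand $\gamma$ there are $j$ and $c\ne j$ such that $\gamma$ and $C_j(p)$ are $\{j,c\}$-linked in $A$, but no cell of the $L^*$-grid meets both of them.
\end{claim}

\noindent{\bf Proof of Claim \ref{c3}:}
For $a\in[3]$, let $J_a$ be the interval of times that the path of $\gamma$ spends in the $a$-slab of $p$ in the $L^*$-grid. These three intervals are nonempty. They are pairwise disjoint, because the path avoids the columns through $p$. Name the coordinates so that $J_u<J_j<J_v$.

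Since $\gamma$ meets $B(p)$ and $p\notin U$, there are two coordinates $a$ for which $\gamma$ has points on both sides of the coarse $a$-slab of $p$. For these two, $J_a$ lies between the times of the first and the last point of $\gamma$. The same is then true of the middle interval $J_j$. Let $c$ be one of the two coordinates, different from $j$. The $j$-range and the $c$-range of $\gamma$ contain the corresponding coordinates of $p$. So $\gamma$ and $C_j(p)$ are $\{j,c\}$-linked in $A$.

Suppose that $q\in\gamma$ and $p'\in C_j(p)$ lie in the same cell. If $p'_j\le p_j$, then $p'_v\ge p_v$. So the path reaches $q$ during or after $J_v$, hence after $J_j$. This puts $q$ in a higher $j$-slab than $p$, which contradicts $p'_j\le p_j$. If $p'_j>p_j$, then $p'_u<p_u$. So the path reaches $q$ during or before $J_u$, and $q$ is in a lower $j$-slab than $p$, again a contradiction. \qed

\medskip
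There are six possible pairs $(j,c)$, so one of them serves at least $k/(12M)$ strands. For this pair, $S=\{j,c\}$ and $C=C_j(p)$, Lemma \ref{link} and Claim \ref{c3} give
$$\sum_{Q\in\cQ}\deg_S^Q(C)\le\deg_S^A(C)-\frac k{12M}\le\Big(1-\frac1{12M}\Big)\deg_S^A(C).$$
By (\ref{jensen}) and Jensen's inequality, $C$ contributes at most $-\mu(C)/(12M)$ to $\Delta e_{j,S}$. Every good point lies on such a chain, and no chain makes a positive contribution to $\Delta K$. Thus $\Delta K\le-1/(120M)$. Using (\ref{crude}) with $|\cQ|\le(L^*)^3$, we get
$$\Delta\Psi\le78\log L^*-\frac R{120M}=-1.$$
This contradicts the assumption that the lemma fails for $A$. \qed

\section{Proof of Theorem \ref{high} and Proposition \ref{fan}}\label{short}

\noindent{\bf Proof of Theorem \ref{high}:}
We take $h$ with natural logarithms. Put $r=d+1\ge4$, and let $P\subset\mathbb{R}^r$ be generic, with $n$ points and no free subset larger than $m$. For each $s\in\{-1,1\}^r$, use Dilworth's theorem to partition $P$ into at most $m$ chains of type $\pm s$. Let $C_s(p)$ be the chain containing $p$. For a nonempty $A\subset P$ put
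$$\lambda(A)=\E\log|C_s(p)\cap A|,$$
where $s$ and $p\in A$ are uniform and independent. By convexity $\lambda(P)\ge\log(n/m)$. So it suffices to prove that $\lambda(A)\le\beta_d\log|A|$, which we do by induction on $|A|$. The case $|A|=1$ is trivial.

Let $|A|\ge2$. For $c\in[r]$, let $a_c(p)=1$ for the $\lceil|A|/2\rceil$ points of $A$ with the largest $c$-th coordinates, and $a_c(p)=-1$ for the others. Put $f_s=\sum_cs_ca_c$. For a fixed $p$ the mean of $f_s(p)^2$ over $s$ is $r$, so $\E|f_s(p)|\le\sqrt r$.

Given $s$ and $p$, choose $p'$ uniformly from $C_s(p)\cap A$. Then $p'$ is also uniform in $A$ and independent of $s$. The nonzero numbers among $s_c(a_c(p')-a_c(p))$, $c\in[r]$, all have the same sign. Therefore
$$2\sum_c\mathbb{P}\big(a_c(p)\ne a_c(p')\big)=\E|f_s(p)-f_s(p')|\le2\sqrt r .$$
Fix a coordinate $c$ for which this probability is at most $r^{-1/2}$. Split $A$ according to the value of $a_c$, and let $Q$ be the part containing $p$.

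Let $\pi\le1/2$ be the smaller of the two proportions into which $C_s(p)\cap A$ is split. Then $\E\pi\le\E[2\pi(1-\pi)]\le r^{-1/2}\le1/2$, and by concavity $\E h(\pi)\le h(r^{-1/2})$. Each part contains at least a third of $A$, so $\E\log|Q|\le\log|A|-h(1/3)$. By induction,
$$\lambda(A)=\E\lambda(Q)+\E h(\pi)\le\beta_d\big(\log|A|-h(1/3)\big)+h(r^{-1/2})=\beta_d\log|A|,$$
as required. \qed

\medskip
\noindent{\bf Proof of Proposition \ref{fan}:}
Suppose that $q_j\in\gamma\cap C_j$ for $j=1,2,3$. Let $Z_j$ be the set of coordinates in which $q_j$ exceeds $p$. The sets $Z_1,Z_2,Z_3$ are distinct, since the pairs $p,q_j$ have different types. They are nested, since $\gamma$ is a $0$-chain. So they have three different sizes. But none of these pairs has type $0$, so each $Z_j$ has size $1$ or $2$, a contradiction. \qed

\end{document}
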